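\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dle}{\trianglelefteq}
\newcommand{\dlt}{\vartriangleleft}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\q}{\mathbf{q}}

\begin{document}

\title[Descent representations by truncation]{Descent Representations of Generalized Coinvariant Algebras by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dominance order on exponents filters the generalized coinvariant algebra $R_{n,k}$ of Haglund, Rhoades, and Shimozono. Meyer decomposed the layers of this filtration in terms of descents of standard Young tableaux. We give a short proof of his theorem that quotes only Young's rule and basic character theory. The main observation is that deleting the monomials divisible by $x_i^k$ preserves the ideal $\langle e_{n-k+1},\ldots,e_n\rangle$. The relations $x_i^k=0$ therefore remove some layers and leave the others unchanged. No prior knowledge of a basis of $R_{n,k}$, or of its dimension, is needed. The same argument proves Meyer's theorem for the groups $G(r,1,n)$.
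\end{abstract}

\maketitle

\section{Introduction}

Let $P=\mathbb{Q}[x_1,\ldots,x_n]$, with $\Sym_n$ permuting the variables, and let $e_j$ be the elementary symmetric polynomial of degree $j$. The coinvariant algebra is $R_n=P/\langle e_1,\ldots,e_n\rangle$. Chevalley \cite{C} identified it with the regular representation. Lusztig and Stanley \cite{S} found the multiplicity of each irreducible $S^\lambda$ in each degree. Adin, Brenti, and Roichman \cite{ABR} refined the degree of a monomial to its {\bf exponent partition}, the decreasing rearrangement of its exponents, and decomposed the resulting layers of $R_n$.

\begin{dfn}
For a partition $\rho=(\rho_1\geq\cdots\geq\rho_n\geq0)$, let $P_{\dle\rho}$ and $P_{\dlt\rho}$ be spanned by the monomials whose exponent partitions are, respectively, weakly and strictly dominated by $\rho$. Let $A=P/I$, where $I$ is an ideal stable under the group. The {\bf layer} $A_\rho$ is the image of $P_{\dle\rho}$ in $A$ modulo the image of $P_{\dlt\rho}$, so that
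\begin{equation}\label{layer}
A_\rho\cong P_{\dle\rho}\big/\big(P_{\dlt\rho}+(I\cap P_{\dle\rho})\big).
\end{equation}
In particular $P_\rho=P_{\dle\rho}/P_{\dlt\rho}$.
\end{dfn}

In their work on the Delta Conjecture, Haglund, Rhoades, and Shimozono \cite{HRS} introduced, for $1\leq k\leq n$,
\begin{equation}
I_{n,k}=\langle x_1^k,\ldots,x_n^k,\ e_{n-k+1},\ldots,e_n\rangle,\qquad R_{n,k}=P/I_{n,k}.
\end{equation}
Meyer \cite{M} determined the layers $R_{n,k,\rho}$ of this algebra; the case $k=n$ is the theorem of \cite{ABR}. Put $\rho_{n+1}=0$ and $\Des(\rho)=\{j:\rho_j>\rho_{j+1}\}$, and let $\Des_{n-k+1,n}(\rho)$ consist of the elements of $\Des(\rho)$ that exceed $n-k$.

\begin{thm}[Meyer]\label{Main}
The module $R_{n,k,\rho}$ is nonzero if and only if $\rho_1<k$, $\rho_n=0$, and $\rho_j-\rho_{j+1}\leq1$ for all $j>n-k$. In that case $S^\lambda$ occurs in it with multiplicity
\begin{equation}
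\big|\{T\in\SYT(\lambda):\Des_{n-k+1,n}(\rho)\subseteq\Des(T)\subseteq\Des(\rho)\}\big|.
\end{equation}
\end{thm}

Both \cite{HRS} and \cite{M} point to the same obstacle: the generators of $I_{n,k}$ are not a regular sequence. Meyer gets around it by starting from the descent monomial basis of $R_{n,k}$. That basis is established in \cite{HRS} after $\dim R_{n,k}$ has been computed with Gr\"obner bases and Demazure characters.

We show instead that the generators $x_i^k$ can be ignored. A few lines (Lemma \ref{Trunc}) prove that they kill the layers with $\rho_1\geq k$ and have no effect on the others. This lemma appears to be new, and it replaces everything that the earlier proof takes from \cite{HRS}. What is left is the quotient by $e_{n-k+1},\ldots,e_n$, and its character comes from cancelling $k$ factors in a generating function. The basis and the graded character of $R_{n,k}$ then follow as corollaries.

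The other ideas are known, although we prove what we use. The comparison of traces is the method of \cite{ABR}, which Meyer also follows. The triangular basis in Proposition \ref{Basis} is a form of the descent basis \cite{St,G,GS,A,ABR}, and versions using only the top $k$ invariants appear in \cite{M,K}. We shorten its construction by perturbing the exponents, which turns straightening into division with remainder. The work closest in plan is that of Kroes \cite{K}. He also divides by the top $k$ invariants first and truncates afterwards, but he does so in a Stanley--Reisner ring, where truncation is by degree. He then needs a separate comparison of filtrations to return to $R_{n,k}$. Lemma \ref{Trunc} lets us stay in $P$ throughout.

The proof extends to the reflection group $G(r,1,n)$. Write $E_j=e_j(x_1^r,\ldots,x_n^r)$. Chan and Rhoades \cite{CR} defined
\begin{equation}
J_{n,k}=\langle x_1^{kr},\ldots,x_n^{kr},\ E_{n-k+1},\ldots,E_n\rangle,\qquad S_{n,k}=\mathbb{C}[x_1,\ldots,x_n]/J_{n,k}.
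\end{equation}
The layers $S_{n,k,\rho}$ were found by Bagno and Biagioli \cite{BB} for $k=n$ and by Meyer \cite{M} in general. The notation in the next statement is explained in Section \ref{Wreath}.

\begin{thm}[Meyer]\label{MainWreath}
The module $S_{n,k,\rho}$ vanishes unless $\rho_1<kr$, $\rho_n<r$, and $\rho_j-\rho_{j+1}\leq r$ for all $j>n-k$. When these conditions hold, the multiplicity of $S^{\overline\lambda}$ in it is the number of $T\in\SYT(\overline\lambda)$ such that
\begin{equation}
\Des^r_{n-k+1,n}(\rho)\subseteq\Des(T)\subseteq\Des^r(\rho)
\quad\text{and}\quad c_i(T)\equiv\rho_i \pmod r\ \text{ for all }i.
\end{equation}
\end{thm}

Section \ref{Def} fixes notation and recalls Young's rule. Theorem \ref{Main} is proved in Section \ref{Rnk} and Theorem \ref{MainWreath} in Section \ref{Wreath}. Section \ref{Conclusion} comments on the scope of the argument.

\section{Definitions and Background}\label{Def}

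\subsection{Partitions and Monomials}

The $j$th {\bf gap} of $v\in\mathbb{R}^n$ is $v_j-v_{j+1}$, where $v_{n+1}=0$. Let $\omega_j=(1,\ldots,1,0,\ldots,0)$, with $j$ ones. Adding $\omega_j$ raises the $j$th gap by one and fixes the other gaps. The partitions with at most $n$ parts are the nonnegative integer combinations of $\omega_1,\ldots,\omega_n$.

We write $u\dle v$ if $u_1+\cdots+u_j\leq v_1+\cdots+v_j$ for all $j$, with equality for $j=n$. This {\bf dominance order} is invariant under translation. Let $v^+$ be the decreasing rearrangement of $v$. Any $j$ entries of a vector sum to at most the sum of its $j$ largest entries, so
\begin{equation}\label{subadd}
(u+v)^+\dle u^++v^+.
\end{equation}

To break ties between equal exponents, put $\epsilon=(2^{-1},2^{-2},\ldots,2^{-n})$.

\begin{dfn}
The {\bf label} of the monomial $x^a=x_1^{a_1}\cdots x_n^{a_n}$ is $(a+\epsilon)^+$.
\end{dfn}

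The labels are exactly the vectors with positive gaps whose entries have fractional parts $\epsilon_1,\ldots,\epsilon_n$ in some order. In particular, no gap of a label is an integer. A label $w$ belongs to just one monomial $m_w$, because $a_i$ is the integer part of the entry with fractional part $\epsilon_i$. The exponent partition of $m_w$ is the entrywise integer part $\fl{w}$. Since $\sum_i\epsilon_i<1$, the partial sums of $\fl{w}$ are the integer parts of the partial sums of $w$. Hence, for labels $v$ and $w$,
\begin{equation}\label{floor}
v\dle w\ \Longrightarrow\ \fl{v}\dle\fl{w}.
\end{equation}

\subsection{Standard Young Tableaux}

Let $\SYT(\lambda)$ be the set of standard Young tableaux of shape $\lambda\vdash n$, in English notation. The descent set $\Des(T)$ consists of those $j<n$ for which $j+1$ lies in a lower row of $T$ than $j$. Put $d(T)=\sum_{j\in\Des(T)}\omega_j$. We write $[V:S^\lambda]$ for the multiplicity of $S^\lambda$ in $V$.

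Let $\alpha=(\alpha_1,\alpha_2,\ldots)$ list the lengths of the runs of equal entries in $(\rho_1,\ldots,\rho_n)$. The layer $P_\rho$ is the permutation module on the rearrangements of $\rho$, that is, on the cosets of $\Sym_{\alpha_1}\times\Sym_{\alpha_2}\times\cdots$. {\bf Young's rule} \cite[\S7.18]{EC2} says that $[P_\rho:S^\lambda]$ is the number of semistandard tableaux of shape $\lambda$ and content $\alpha$. Renumber the $1$'s of such a tableau from left to right, then the $2$'s, and so on. This is the usual bijection onto the standard tableaux whose descents all lie among $\alpha_1,\alpha_1+\alpha_2,\ldots$, so
\begin{equation}\label{Young}
[P_\rho:S^\lambda]=\big|\{T\in\SYT(\lambda):\Des(T)\subseteq\Des(\rho)\}\big|.
\end{equation}
The condition on $T$ says that $\rho-d(T)$ is a partition. With $\q^v=q_1^{v_1}\cdots q_n^{v_n}$, we can therefore write \eqref{Young} as
\begin{equation}\label{YoungGF}
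\sum_\rho[P_\rho:S^\lambda]\,\q^\rho=\frac{\sum_{T\in\SYT(\lambda)}\q^{d(T)}}{\prod_{j=1}^n(1-\q^{\omega_j})}.
\end{equation}

\section{Descent representations of $R_{n,k}$}\label{Rnk}

Let
\begin{equation}
K=\langle e_{n-k+1},\ldots,e_n\rangle,\qquad Q=P/K,
\end{equation}
and let $P_{n,k}$ be the span of the monomials with all exponents less than $k$. We first pass from $R_{n,k}$ to $Q$.

\begin{lem}\label{Trunc}
We have $I_{n,k}\cap P_{n,k}=K\cap P_{n,k}$. Moreover, $R_{n,k,\rho}\cong Q_\rho$ if $\rho_1<k$, and $R_{n,k,\rho}=0$ otherwise.
\end{lem}

\begin{proof}
Let $\tau_i$ be the linear map on $P$ that kills the monomials divisible by $x_i^k$ and fixes the others. We claim that $\tau_i(K)\subseteq K$.

Let $e_j'$ be $e_j$ with $x_i$ set to zero, so that $e'_j=0$ for $j\geq n$. For $j>n-k$, the identity $e_{j+1}=e'_{j+1}+x_ie'_j$ gives $x_ie'_j\equiv-e'_{j+1}$ modulo $K$. Applying this $k-1$ times, we get
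\begin{equation}\label{key}
x_i^{k-1}e'_j\equiv\pm e'_{j+k-1}=0\pmod K\qquad(j>n-k).
\end{equation}
Now $K$ is spanned by the products $x^ae_j$ with $j>n-k$, and
\[
\tau_i(x^ae_j)=
\begin{cases}
x^ae_j&\text{if }a_i<k-1,\\
x^ae'_j&\text{if }a_i=k-1,\\
0&\text{if }a_i\geq k.
\end{cases}
\]
The middle value lies in $K$ by \eqref{key}, which proves the claim.

The map $\tau_1\cdots\tau_n$ thus preserves $K$ and kills $\langle x_1^k,\ldots,x_n^k\rangle$, so it sends $I_{n,k}$ into $K$. It also fixes $P_{n,k}$ pointwise, and the first assertion follows. If $\rho_1<k$, then $P_{\dle\rho}\subseteq P_{n,k}$, so \eqref{layer} gives the same module for $I=I_{n,k}$ and $I=K$. If $\rho_1\geq k$, then every monomial with exponent partition $\rho$ lies in $I_{n,k}$.
\end{proof}

Next we construct a basis of $P$ adapted to both $K$ and the filtration. Call a label {\bf reduced} if its $j$th gap is less than $1$ for every $j>n-k$. Each label has a unique expression
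\begin{equation}\label{division}
w=u+\sum_{j>n-k}p_j\omega_j\qquad\text{with $u$ a reduced label and }p_j\in\mathbb{Z}_{\geq0},
\end{equation}
obtained by taking $p_j$ to be the integer part of the $j$th gap of $w$. Conversely, every such sum is a label. Define
\begin{equation}
b_w=m_u\prod_{j>n-k}e_j^{p_j}.
\end{equation}
By construction,
\begin{equation}\label{shift}
e_jb_w=b_{w+\omega_j}\qquad(n-k<j\leq n).
\end{equation}

\begin{prop}\label{Basis}
The $b_w$ form a basis of $P$. The subspaces $P_{\dle\rho}$, $P_{\dlt\rho}$, and $K$ are spanned by the $b_w$ with $\fl{w}\dle\rho$, with $\fl{w}\dlt\rho$, and with $w$ not reduced, respectively.
\end{prop}

\begin{proof}
Let $m_w=x^a$. Then $e_jm_w$ is the sum of the monomials $x^{a+z}$ with $z^+=\omega_j$. By \eqref{subadd} their labels satisfy $(a+\epsilon+z)^+\dle w+\omega_j$. Equality holds when $z$ marks the $j$ largest entries of $a+\epsilon$. It holds for no other $z$, because a label determines its monomial. Induction on $\sum p_j$, using \eqref{shift} and translation invariance, now gives
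\[
b_w\in m_w+\operatorname{span}\{m_v:v\dlt w\}.
\]
In each degree the $b_w$ are thus unitriangular with respect to the monomials, so they form a basis. By \eqref{floor}, the conditions $\fl{w}\dle\rho$ and $\fl{w}\dlt\rho$ define finite sets of labels that are closed downward. This gives the statements on $P_{\dle\rho}$ and $P_{\dlt\rho}$. Finally, $K$ is spanned by the elements \eqref{shift}, and the labels $w+\omega_j$ with $j>n-k$ are exactly those that are not reduced.
\end{proof}

\begin{ex}
Let $n=3$ and $k=2$. The monomial $x_1x_3^2$ has label $w=(\frac{17}{8},\frac32,\frac14)$, with gaps $\frac58,\frac54,\frac14$. So $w=u+\omega_2$, where $u=(\frac98,\frac12,\frac14)$ is the label of $x_3$, and $b_w=x_3e_2=x_1x_3^2+x_2x_3^2+x_1x_2x_3$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $\sigma\in\Sym_n$, and let $t_w$ be the coefficient of $b_w$ in $\sigma b_w$. By \eqref{layer} and Proposition \ref{Basis}, the trace of $\sigma$ on $P_\rho$ is the sum of the $t_w$ with $\fl{w}=\rho$. Its trace on $Q_\rho$ is the same sum restricted to reduced $w$. For $j>n-k$, multiply the expansion of $\sigma b_w$ by the invariant $e_j$; by \eqref{shift} this gives $t_{w+\omega_j}=t_w$. Summing $t_w\q^{\fl{w}}$ over the expressions \eqref{division}, we obtain
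\begin{equation}\label{traces}
\sum_\rho\Tr_{P_\rho}(\sigma)\,\q^\rho=\frac{\sum_\rho\Tr_{Q_\rho}(\sigma)\,\q^\rho}{\prod_{j>n-k}(1-\q^{\omega_j})}.
\end{equation}
This holds for every $\sigma$, so it also holds with multiplicities of $S^\lambda$ in place of traces. Cancelling the denominator against \eqref{YoungGF} leaves
\begin{equation}\label{QGF}
\sum_\rho[Q_\rho:S^\lambda]\,\q^\rho=\frac{\sum_{T\in\SYT(\lambda)}\q^{d(T)}}{\prod_{j\leq n-k}(1-\q^{\omega_j})}.
\end{equation}

Thus $[Q_\rho:S^\lambda]$ counts the $T\in\SYT(\lambda)$ such that each gap of $\rho$ is at least the corresponding gap of $d(T)$, with equality at the positions $j>n-k$. The $j$th gap of $d(T)$ is $1$ if $j\in\Des(T)$ and $0$ otherwise, and $n\notin\Des(T)$. So there is no such $T$ unless $\rho_n=0$ and $\rho_j-\rho_{j+1}\leq1$ for all $j>n-k$. When these conditions hold, the requirement on $T$ is
\[
\Des_{n-k+1,n}(\rho)\subseteq\Des(T)\subseteq\Des(\rho).
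\]
It is met by the hook tableau whose entries below the first row are the $j+1$ with $j\in\Des(\rho)$, so $Q_\rho\neq0$. Lemma \ref{Trunc} completes the proof.
\end{proof}

The same computation recovers two results of \cite{HRS}. Let $\operatorname{des}(T)$ and $\operatorname{maj}(T)$ be the number and the sum of the descents of $T$.

\begin{coro}\label{HRScor}
The monomials $m_u$ with $u$ reduced and $u_1<k$ descend to a basis of $R_{n,k}$. The graded multiplicity of $S^\lambda$ in $R_{n,k}$ is
\begin{equation}
\sum_{\substack{T\in\SYT(\lambda)\\ \operatorname{des}(T)<k}}q^{\operatorname{maj}(T)}\genfrac{[}{]}{0pt}{}{n-\operatorname{des}(T)-1}{n-k}_q.
\end{equation}
\end{coro}

\begin{proof}
By Lemma \ref{Trunc}, $R_{n,k}\cong P_{n,k}/(K\cap P_{n,k})$. Since $P_{n,k}$ is the sum of the $P_{\dle\rho}$ with $\rho_1<k$, Proposition \ref{Basis} gives the basis. Taking traces in this basis shows that $R_{n,k}\cong\bigoplus_{\rho_1<k}Q_\rho$ as graded modules. By \eqref{QGF}, a tableau $T$ contributes once for each $\rho=d(T)+\nu$, where $\nu$ is a partition with at most $n-k$ parts and $\nu_1\leq k-1-\operatorname{des}(T)$. The $q$-binomial coefficient enumerates these $\nu$ by size, and $d(T)$ has size $\operatorname{maj}(T)$.
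\end{proof}

These $m_u$ are the $(n,k)$-descent monomials of \cite{HRS}. Indeed, write $u_j=\rho_j+\epsilon_{\pi(j)}$ with $\pi\in\Sym_n$. The integer part of the $j$th gap of $u$ is $\rho_j-\rho_{j+1}-1$ if $j$ is a descent of $\pi$, and $\rho_j-\rho_{j+1}$ otherwise. So $u$ is reduced exactly when $\rho-\sum_{j\in\Des(\pi)}\omega_j$ is a partition with at most $n-k$ parts.

\section{Wreath Products}\label{Wreath}

In this section $P=\mathbb{C}[x_1,\ldots,x_n]$. The group $G_n=G(r,1,n)$ acts by permuting the variables and multiplying them by $r$th roots of unity, and it fixes each $E_j$.

\subsection{Background and Definitions}

Let $\chi$ denote the character by which $G_m$ acts on $x_1\cdots x_m$. Suppose that $n_0+\cdots+n_{r-1}=n$ and that $V_c$ is an $\Sym_{n_c}$-module for each $c$. View $V_c$ as a $G_{n_c}$-module through the projection onto $\Sym_{n_c}$. Let $\Ind(V_0,\ldots,V_{r-1})$ be the $G_n$-module induced from the module $\bigotimes_c(\chi^c\otimes V_c)$ of $\prod_cG_{n_c}$. The irreducible $G_n$-modules are, without repetition,
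\[
S^{\overline\lambda}=\Ind(S^{\lambda^0},\ldots,S^{\lambda^{r-1}}),
\]
where $\overline\lambda=(\lambda^0,\ldots,\lambda^{r-1})$ runs over the $r$-tuples of partitions of total size $n$ \cite[Chapter 4]{JK}.

A tableau $T\in\SYT(\overline\lambda)$ places $1,\ldots,n$ in the $r$ diagrams so that rows and columns increase. Let $c_i(T)\in\{0,\ldots,r-1\}$ be the index of the diagram containing $i$. We put $i<n$ in $\Des(T)$ if $c_i(T)<c_{i+1}(T)$, or if $i+1$ lies in a lower row of the same diagram as $i$. Define $d(T)$ as before, and set
\[
f(T)=r\,d(T)+(c_1(T),\ldots,c_n(T)).
\]
For $i<n$, the $i$th gap of $f(T)$ is $c_i(T)-c_{i+1}(T)$, plus $r$ if $i\in\Des(T)$, so it lies between $0$ and $r$. The last gap is $c_n(T)<r$. In particular $f(T)$ is a partition.

For a partition $\rho$, put $\mu=\fl{\rho/r}$. We define $\Des^r(\rho)=\Des(\mu)$ and $\Des^r_{n-k+1,n}(\rho)=\Des_{n-k+1,n}(\mu)$.

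\subsection{Results}

Young's rule takes the following form, which is equivalent to a trace formula of \cite{BB}.

\begin{lem}\label{YoungWreath}
For every $\overline\lambda$,
\begin{equation}
\sum_\rho[P_\rho:S^{\overline\lambda}]\,\q^\rho=\frac{\sum_{T\in\SYT(\overline\lambda)}\q^{f(T)}}{\prod_{j=1}^n(1-\q^{r\omega_j})}.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho^c$ be the subsequence of entries of $\rho$ congruent to $c$ modulo $r$, and let $V_c$ be the permutation module on its rearrangements. Grouping monomials by the residues of their exponents shows that $P_\rho\cong\Ind(V_0,\ldots,V_{r-1})$. Apply \eqref{Young} to each $V_c$, and renumber the $c$th tableau by the positions that $\rho^c$ occupies in $\rho$. We find that $[P_\rho:S^{\overline\lambda}]$ counts the $T\in\SYT(\overline\lambda)$ such that
\begin{enumerate}
\item $c_i(T)\equiv\rho_i\pmod r$ for all $i$, and
\item $i\notin\Des(T)$ whenever $\rho_i=\rho_{i+1}$.
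\end{enumerate}
Assume (1). If $\mu_i=\mu_{i+1}$ but $\rho_i>\rho_{i+1}$, where $i<n$, then $c_i(T)>c_{i+1}(T)$, and $i\notin\Des(T)$ automatically. So (2) is equivalent to $\Des(T)\subseteq\Des(\mu)$. The two conditions together therefore say that $\rho=f(T)+r\nu$ for a partition $\nu$, namely $\nu=\mu-d(T)$. Every such sum is a partition, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainWreath}]
Put $K=\langle E_{n-k+1},\ldots,E_n\rangle$ and $Q=P/K$. We follow the three steps of Section \ref{Rnk}.

First, let $\tau_i$ delete the monomials divisible by $x_i^{kr}$, and let $E_j'$ be $E_j$ with $x_i$ set to zero. Substituting $r$th powers in \eqref{key} gives $x_i^{(k-1)r}E'_j\in K$ for $j>n-k$. The polynomial $\tau_i(x^aE_j)$ is $x^aE_j$ if $a_i<(k-1)r$, is $x^aE'_j$ if $(k-1)r\leq a_i<kr$, and is zero otherwise. So $\tau_i(K)\subseteq K$. As in Lemma \ref{Trunc}, it follows that $S_{n,k,\rho}\cong Q_\rho$ if $\rho_1<kr$, and $S_{n,k,\rho}=0$ otherwise.

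Second, keep the same labels, but call a label reduced if its gaps at the positions $j>n-k$ are less than $r$. Dividing these gaps by $r$ with remainder writes each label uniquely as $w=u+\sum_{j>n-k}p_jr\omega_j$ with $u$ reduced. Put $b_w=m_u\prod_{j>n-k}E_j^{p_j}$, so that $E_jb_w=b_{w+r\omega_j}$ for $j>n-k$. The polynomial $E_j$ is the sum of the $x^z$ with $z^+=r\omega_j$. Hence Proposition \ref{Basis} and its proof hold word for word with $E_j$ and $r\omega_j$ in place of $e_j$ and $\omega_j$.

Third, the $E_j$ are invariant, so \eqref{traces} holds for $\sigma\in G_n$ with $r\omega_j$ in place of $\omega_j$. Cancelling against Lemma \ref{YoungWreath} gives
\begin{equation}
\sum_\rho[Q_\rho:S^{\overline\lambda}]\,\q^\rho=\frac{\sum_{T\in\SYT(\overline\lambda)}\q^{f(T)}}{\prod_{j\leq n-k}(1-\q^{r\omega_j})}.
\end{equation}
A tableau $T$ can contribute to $\q^\rho$ only if $\rho$ and $f(T)$ have the same gaps at the positions $j>n-k$. This forces $\rho_n<r$ and $\rho_j-\rho_{j+1}\leq r$ for $j>n-k$. Assume these conditions, so that $\mu_n=0$ and $\mu_j-\mu_{j+1}\leq1$ for $j>n-k$. Then $T$ contributes exactly when $c_i(T)\equiv\rho_i\pmod r$ for all $i$ and $\mu-d(T)$ is a partition with at most $n-k$ parts. As in the proof of Theorem \ref{Main}, the last condition says that $\Des_{n-k+1,n}(\mu)\subseteq\Des(T)\subseteq\Des(\mu)$.
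\end{proof}

\section{Conclusion}\label{Conclusion}

The argument uses the exponent in the relations $x_i^k=0$ only through the fact that it is at least $k$. For any $s\geq k$, equation \eqref{key} shows that deleting the monomials divisible by $x_i^s$ preserves $K$. Theorem \ref{Main} therefore holds for $P/(K+\langle x_1^s,\ldots,x_n^s\rangle)$, with $\rho_1<s$ in place of $\rho_1<k$. The same applies to Theorem \ref{MainWreath} for $s\geq kr$, and the choice $s=kr+1$ gives the second family of algebras in \cite{CR}.

The proofs of Lemma \ref{Trunc} and Proposition \ref{Basis} never divide by a coefficient. Both statements, and the basis in Corollary \ref{HRScor}, are therefore valid over $\mathbb{Z}$. Characteristic zero is needed only to decompose the layers into irreducibles.

\end{document}
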